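# A short proof of the Wiener–Wintner multiple term return times theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rudolph's multiple term return times theorem in the strong form due to Zorin-Kranich: along tempered Følner sequences, with nilsequence weights, and with Host–Kra characteristic factors for every term. The only substantial ergodic-theoretic input is the pointwise ergodic theorem. We use neither the Host–Kra structure theorem nor equidistribution on nilmanifolds. Bourgain's return times theorem is not assumed. It is reproved by a brief Hilbert space argument.

## 1. Introduction

### Notation

Fix a Følner sequence $(F_N)$ in $\mathbb Z$ that is *tempered*, meaning that $|\bigcup_{M<N}(F_N-F_M)|\le C|F_N|$ for all $N$. Write
$$\mathbb E_N\,u_n=\frac1{|F_N|}\sum_{n\in F_N}u_n .$$
Measures are Borel probability measures, and functions are complex valued.

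A *basic $l$-step nilsequence* is a sequence $\varphi(\tau^nz)$, where $G$ is a nilpotent Lie group of step at most $l$, $\Gamma$ is a discrete cocompact subgroup, $\tau\in G$, $z\in G/\Gamma$ and $\varphi\in C(G/\Gamma)$. An *$l$-step nilsequence* is a uniform limit of basic ones. The $0$-step nilsequences are the constants.

Let $\mu$ be a $T$-invariant measure on $X$, and let $\mathcal I$ be the invariant $\sigma$-algebra. The $T\times T$-invariant measure $\mu^{[1]}$ on $X^2$ is given by
$$\int\phi\otimes\psi\,d\mu^{[1]}=\int\phi\,E(\psi\mid\mathcal I)\,d\mu=\lim_N\mathbb E_N\int\phi\cdot\psi\circ T^n\,d\mu. \tag{1}$$
The Host–Kra seminorms [HK1] are
$$\|f\|_{U^1(\mu)}=\|E(f\mid\mathcal I)\|_{2},\qquad \|f\|_{U^{j+1}(\mu)}=\|f\otimes\bar f\|_{U^j(\mu^{[1]})}^{1/2}\quad(j\ge1). \tag{2}$$
For ergodic $\mu$, the factor $\mathcal Z_j$ is determined by the relation $f\perp\mathcal Z_j\iff\|f\|_{U^{j+1}(\mu)}=0$. We use nothing else about these factors.

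### The theorem

A *system* $(X,T,\mathcal M,D)$ consists of a standard Borel space $X$, a Borel automorphism $T$, a nonempty family $\mathcal M$ of invariant measures, and a countable set $D$ of bounded Borel functions. A Borel set is *full* if it has measure one for every $\mu\in\mathcal M$. We write $f\perp\mathcal Z_j$ if $\|f\|_{U^{j+1}(\mu)}=0$ for every $\mu\in\mathcal M$. The main case is $\mathcal M=\{\mu\}$, but families cost nothing extra.

**Theorem 1.** *To every finite list of systems $(X_i,T_i,\mathcal M_i,D_i)_{i=0}^k$ one can assign a Borel set $W_k\subset X_0\times\dots\times X_k$ with the following properties. Here $W_{k-1}$ is the set assigned to the list without its last entry.*

1. *$W_0$ is full. If $k\ge1$ and $x\in W_{k-1}$, then $\{x_k:(x,x_k)\in W_k\}$ is full in $X_k$.*
2. *For all $(x_0,\dots,x_k)\in W_k$, all $f_i\in D_i$, all $l\ge0$ and every $l$-step nilsequence $(a_n)$, the following limit exists:*
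$$\lim_N\mathbb E_N\,a_n\prod_{i=0}^kf_i(T_i^nx_i).$$
3. *The limit is zero if $f_0\perp\mathcal Z_{k+l}$, or if $f_i\perp\mathcal Z_{k+l+1-i}$ for some $1\le i\le k$.*

Each set is thus chosen before the later systems are known. When each $\mathcal M_i$ consists of one ergodic measure, this is the Wiener–Wintner return times theorem for nilsequences [Z1, Theorem 1.3]. The return times theorem on cube spaces [Z1, Theorem 3.2] is another special case (Section 6).

### Previous work

The case $k=1$ without nilsequences is Bourgain's return times theorem. Its standard proof, by Bourgain, Furstenberg, Katznelson and Ornstein [BFKO], rests on an orthogonality criterion proved by a multi-layer covering construction. See [T] for a recent account. Rudolph [R1] recast that proof in terms of joinings. The criterion was extended to more general Følner sequences by Ornstein and Weiss [OW], and to all tempered ones in [Z2], following an observation of Lindenstrauss [Li].

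Rudolph [R2] proved the multiple term theorem for $F_N=[1,N]$, using joinings and fully generic sequences. Using his theorem, Assani and Presser [AP1] showed that $\mathcal Z_k$ is characteristic for the first term. A Wiener–Wintner return times theorem was proved by Assani, Lesigne and Rudolph [ALR]. The Wiener–Wintner theorem for nilsequences, which is the case $k=0$, is due to Host and Kra [HK2], and to Eisner and Zorin-Kranich [EZ] for tempered sequences. My descriptions of [R1] and [R2] follow [AP1] and the survey [AP2].

The full statement is due to Zorin-Kranich [Z1], and his is the only proof of it that I know. It uses the orthogonality criterion, the Host–Kra structure theorem, the Wiener–Wintner theorem for nilsequences, and equidistribution on nilmanifolds. Its induction also identifies the limit measures through Kronecker factors and proves that they are ergodic.

### What is new

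The contribution is the proof, which assumes none of those results. It has three steps.

* **Two terms (Section 2).** Conditional expectation preserves bounded almost everywhere convergence. Together with an orthogonal complement, this replaces the covering construction.
* **Many terms (Section 3).** The inductive step is a single disintegration. The limit measures need not be identified or shown to be ergodic.
* **Nilsequences (Section 4).** Multiplying by a random orbit of the same nilsystem lowers the step by one. So an $l$-step nilsequence costs only $l$ further return times terms.

Several ingredients have precedents. Testing a point against typical points of its own system is the idea of [BFKO], called self-sampling in [OW]. Joinings and strengthened genericity are Rudolph's approach to the subject. Separating the part of a system seen by its joinings with another system is familiar from joining theory; compare [LRR]. Passing to squares and changing the order of the variables is the strategy of [Z1]. Lemma 5 is a standard construction, see [GT, §7] and [EZ]. To my knowledge, the arguments given for Lemma 2 and Propositions 4 and 6 are new.

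### Results used

Besides basic measure theory, including disintegration and ergodic decomposition, the proof of Theorem 1 uses two facts.

**(E) The pointwise ergodic theorem** [Li, Theorem 1.2]. If $\mu$ is $T$-invariant and $h\in L^1(\mu)$, then $\mathbb E_N\,h(T^nx)\to E(h\mid\mathcal I)(x)$ for $\mu$-a.e. $x$. For $F_N=[1,N]$ this is Birkhoff's theorem. Temperedness enters only here.

**(N) Basic facts on nilmanifolds** (Mal'cev; see [Le, §2] or [HK1, Appendix B]). Let $\Gamma$ be a discrete cocompact subgroup of a nilpotent Lie group $G$, with lower central series $G_1=G$, $G_{j+1}=[G,G_j]$. Then each $G_j$ is closed, $\Gamma\cap G_j$ is cocompact in $G_j$, and $G/\Gamma$ carries a $G$-invariant measure.

## 2. Two terms

In Sections 2–4, $(X,T)$ and $(Y,S)$ are compact metric spaces with homeomorphisms. Products carry the product transformation.

A point $x\in X$ is *generic* if the weak-* limit
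$$m_x=\lim_N\mathbb E_N\,\delta_{T^nx}$$
exists. The generic points form a Borel set on which $x\mapsto m_x$ is Borel. Each $m_x$ is invariant by the Følner property.

Let $\mu$ be invariant. By (E) and the separability of $C(X)$, $\mu$-a.e. point is generic, and
$$\mu^{[1]}=\int\delta_x\otimes m_x\,d\mu(x). \tag{3}$$
If $\mu$ is ergodic, then $m_x=\mu$ for $\mu$-a.e. $x$.

**Lemma 2.** *Let $x\in X$ be generic and $f\in C(X)$. Suppose that*
$$\phi_N(\xi)=\mathbb E_N\,f(T^nx)\overline{f(T^n\xi)}$$
*converges for $m_x$-a.e. $\xi$. Then for every $(Y,S)$, every ergodic measure $\nu$ on $Y$ and every $g\in L^2(\nu)$, the averages*
$$A_Ng(y)=\mathbb E_N\,f(T^nx)g(S^ny)$$
*converge for $\nu$-a.e. $y$. The same holds with convergence to zero in both hypothesis and conclusion.*

*Proof.* Assume $|f|\le1$. Let $V$ be the space of $g\in L^2(\nu)$ that satisfy the conclusion, in the version under consideration. By (E), every $g\in L^2(\nu)$ satisfies
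$$\limsup_N|A_Ng|\le\|g\|_1\quad\text{a.e.} \tag{4}$$
Hence $V$ is closed, and it suffices to show that $V^\perp=\{0\}$.

Let $\lambda$ be any joining of $m_x$ and $\nu$, that is, a $T\times S$-invariant measure with these marginals. Define $P_\lambda:L^2(m_x)\to L^2(\nu)$ by $P_\lambda\phi(y)=E_\lambda(\phi(\xi)\mid y)$. Invariance gives $P_\lambda(\phi\circ T^n)=(P_\lambda\phi)\circ S^n$, so
$$A_N(P_\lambda\bar f)=P_\lambda\phi_N .$$
Since $|\phi_N|\le1$, the dominated convergence theorem for conditional expectations shows that $P_\lambda\bar f\in V$.

Now let $g\in V^\perp$. Then
$$\int f\otimes g\,d\lambda=\langle g,P_\lambda\bar f\rangle=0\quad\text{for every joining }\lambda. \tag{5}$$
Let $g'\in C(Y)$, and let $y$ be generic with $m_y=\nu$. Every weak-* limit point of $\mathbb E_N\,\delta_{(T^nx,S^ny)}$ is a joining of $m_x$ and $\nu$. By compactness and (5), every limit point of $A_Ng'(y)$ therefore has the form
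$$\int f\otimes g'\,d\lambda=\int f\otimes(g'-g)\,d\lambda$$
for some joining $\lambda$. So it has modulus at most $\|g-g'\|_1$. Applying (4) to $g-g'$, we obtain
$$\limsup_N|A_Ng|\le2\|g-g'\|_1\quad\text{a.e.}$$
Let $g'\to g$ in $L^1(\nu)$ along a sequence. Then $A_Ng\to0$ a.e., so $g\in V$, and hence $g=0$. ∎

The second version of the lemma is the orthogonality criterion of [BFKO]. The first gives Bourgain's theorem directly: for ergodic $\mu$, its hypothesis holds for $\mu$-a.e. $x$, by (E) for $\mu\otimes\mu$ and Fubini's theorem. Continuity of $f$ is no restriction, as Section 5 shows.

## 3. Many terms

We iterate the hypothesis of Lemma 2. For all $X$ and $f\in C(X)$ simultaneously, define
$$\begin{aligned}
\mathcal G_0(X)&=\{x: x\text{ is generic}\},\\
\mathcal N_0(f)&=\{x\in\mathcal G_0(X):\textstyle\int f\,dm_x=0\},\\
\mathcal G_{j+1}(X)&=\{x\in\mathcal G_0(X):(x,\xi)\in\mathcal G_j(X^2)\text{ for }m_x\text{-a.e. }\xi\},\\
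\mathcal N_{j+1}(f)&=\{x\in\mathcal G_0(X):(x,\xi)\in\mathcal N_j(f\otimes\bar f)\text{ for }m_x\text{-a.e. }\xi\}.
\end{aligned}$$
These sets are Borel, because $x\mapsto m_x\{\xi:(x,\xi)\in B\}$ is Borel for every Borel set $B\subset X^2$. They are respected by topological conjugacies, in particular by reordering the factors of a product. Since $\mathcal G_j\subset\mathcal G_0$, we also have $\mathcal G_{j+1}\subset\mathcal G_1$.

**Lemma 3.** *Let $\mu$ be an invariant measure on $X$ and $j\ge0$. Then $\mu(\mathcal G_j(X))=1$. If $f\in C(X)$ and $\|f\|_{U^{j+1}(\mu)}=0$, then $\mu(\mathcal N_j(f))=1$.*

*Proof.* The case $j=0$ follows from (E). By (2) and (3), the case $j+1$ follows from the case $j$ applied to $X^2$, $\mu^{[1]}$ and $f\otimes\bar f$. ∎

The next proposition says that adjoining a typical point of an arbitrary system lowers the index by at most one.

**Proposition 4.** *Let $j\ge0$, $x\in\mathcal G_{j+1}(X)$, $f\in C(X)$ and $g\in C(Y)$. Let $\nu$ be any invariant measure on $Y$. Then for $\nu$-a.e. $y$:*

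**(a)** *$(x,y)\in\mathcal G_j(X\times Y)$;*

**(b)** *if $x\in\mathcal N_{j+1}(f)$ or $y\in\mathcal N_{j+1}(g)$, then $(x,y)\in\mathcal N_j(f\otimes g)$.*

*Proof.* We use induction on $j$, for all the other data simultaneously.

**The case $j=0$.** The set of $y$ satisfying (a) and (b) is Borel and does not depend on $\nu$. By ergodic decomposition we may therefore assume that $\nu$ is ergodic.

Since $x\in\mathcal G_1(X)$, the hypothesis of Lemma 2 holds for every continuous function on $X$. Apply the lemma to countable dense subsets of $C(X)$ and $C(Y)$. Their tensor products span a dense subspace of $C(X\times Y)$, so (a) follows. If $x\in\mathcal N_1(f)$, then (b) follows from the second version of the lemma.

It remains to show that $L(y)=\lim_N\mathbb E_N\,f(T^nx)g(S^ny)$ vanishes a.e. on $B=\mathcal N_1(g)$. Put $h=1_B\bar L$. By dominated convergence and the Cauchy–Schwarz inequality in $n$,
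$$\begin{aligned}
\Big(\int_B|L|^2d\nu\Big)^2&=\lim_N\Big|\mathbb E_N\,f(T^nx)\int h\cdot g\circ S^n\,d\nu\Big|^2\\
&\le\|f\|_\infty^2\limsup_N\iint h(y)\overline{h(\eta)}\;\mathbb E_N\,g(S^ny)\overline{g(S^n\eta)}\;d\nu(\eta)\,d\nu(y).
\end{aligned}$$
For a.e. $y\in B$ we have $m_y=\nu$, so the inner average tends to zero for $\nu$-a.e. $\eta$, by the definition of $B$. The right side is therefore zero.

**The step from $j-1$ to $j$.** Since $x\in\mathcal G_1(X)$, the case $j=0$ shows that $(x,y)$ is generic for $\nu$-a.e. $y$. Choose $y$ according to $\nu$, and then $(\xi,\eta)$ according to $m_{(x,y)}$. Let $\rho$ be the law of $(\xi,y,\eta)$. For $\Phi\in C(X\times Y^2)$, dominated convergence gives
$$\int\Phi\,d\rho=\lim_N\mathbb E_N\int\Phi(T^nx,\,y,\,S^ny)\,d\nu(y).$$
Thus the $X$-marginal of $\rho$ is $m_x$. Substituting $Sy$ for $y$ shows that $\rho$ is invariant under $\mathrm{id}\times S\times S$. Disintegrate over $X$:
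$$\rho=\int\delta_\xi\otimes\rho_\xi\,dm_x(\xi).$$
By uniqueness of disintegration, $\rho_\xi$ is an $S\times S$-invariant measure on $Y^2$ for $m_x$-a.e. $\xi$.

For $m_x$-a.e. $\xi$ we also have $(x,\xi)\in\mathcal G_j(X^2)$. Apply the case $j-1$ to the point $(x,\xi)$, the functions $f\otimes\bar f$ and $g\otimes\bar g$, and the measure $\rho_\xi$. After reordering the factors, we find that the following Borel conditions hold for $\rho$-a.e. $(\xi,y,\eta)$:

**(a′)** $((x,y),(\xi,\eta))\in\mathcal G_{j-1}((X\times Y)^2)$;

**(b′)** if $(x,\xi)\in\mathcal N_j(f\otimes\bar f)$ or $(y,\eta)\in\mathcal N_j(g\otimes\bar g)$, then
$$((x,y),(\xi,\eta))\in\mathcal N_{j-1}\big((f\otimes g)\otimes\overline{(f\otimes g)}\big).$$

By the definition of $\rho$, for $\nu$-a.e. $y$ these conditions hold for $m_{(x,y)}$-a.e. $(\xi,\eta)$. Fix such a $y$. Then (a′) gives (a), by the definition of $\mathcal G_j$.

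The marginals of $m_{(x,y)}$ are $m_x$ and $m_y$. So if $x\in\mathcal N_{j+1}(f)$ or $y\in\mathcal N_{j+1}(g)$, the premise of (b′) holds for $m_{(x,y)}$-a.e. $(\xi,\eta)$. Its conclusion then gives (b), by the definition of $\mathcal N_j$. ∎

## 4. Nilsequences

Let $Z=G/\Gamma$ be as in (N), with $G_{l+1}=\{e\}$ and $l\ge1$. Since $G_l$ is central, the compact abelian group $K=G_l/(\Gamma\cap G_l)$ acts on $Z$. Call $\varphi\in C(Z)$ *vertical* if there is a character $\chi$ of $K$ such that $\varphi(tz)=\chi(t)\varphi(z)$ for all $t\in K$ and $z\in Z$.

The vertical functions span a dense subspace of $C(Z)$. To see this, convolve over $K$ with an approximate identity consisting of trigonometric polynomials.

**Lemma 5.** *If $\varphi$ is vertical, $\tau\in G$ and $z,w\in Z$, then $\varphi(\tau^nz)\overline{\varphi(\tau^nw)}$ is a basic $(l-1)$-step nilsequence.*

*Proof.* Put
$$H=\{(p,q)\in G^2:p^{-1}q\in G_2\},\qquad\Lambda=H\cap\Gamma^2,\qquad\Delta=\{(t,t):t\in G_l\}.$$
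Then $H$ is a closed subgroup of $G^2$, and $\Delta$ is a closed central subgroup of $H$. Since $G_{l+1}$ is trivial, an iterated commutator of $l$ elements of $G$ depends only on their classes modulo $G_2$. Hence every iterated commutator of $l$ elements of $H$ lies in $\Delta$, and $H/\Delta$ has step at most $l-1$. (For $l=1$, we have $H=\Delta$.)

By (N), there are compact sets $C\subset G$ and $C'\subset G_2$ with $G=C\Gamma$ and $G_2=C'(\Gamma\cap G_2)$. Given $(p,q)\in H$, right multiplication by some $(\gamma,\gamma)\in\Lambda$ puts $p$ in $C$. A further right multiplication by some $(e,\gamma')\in\Lambda$ puts $p^{-1}q$ in $C'$. So $\Lambda$ is cocompact in $H$. Its image in $H/\Delta$ is cocompact, and it is discrete because $\Lambda\cap\Delta$ is cocompact in $\Delta$. Thus $H/\Lambda\Delta$ is a nilmanifold of step at most $l-1$.

Write $z=u\Gamma$ and $w=v\Gamma$. The function
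$$\Psi(p,q)=\varphi(up\Gamma)\overline{\varphi(vq\Gamma)}$$
on $H$ is continuous and right $\Lambda$-invariant. It is $\Delta$-invariant because $\varphi$ is vertical, so it descends to $H/\Lambda\Delta$. Finally, $b=(u^{-1}\tau u,\,v^{-1}\tau v)$ lies in $H$, and $\Psi(b^n)=\varphi(\tau^nz)\overline{\varphi(\tau^nw)}$. ∎

**Proposition 6.** *Let $l\ge0$, $x\in\mathcal G_l(X)$ and $f\in C(X)$. Then $\mathbb E_N\,a_nf(T^nx)$ converges for every $l$-step nilsequence $(a_n)$. If also $x\in\mathcal N_l(f)$, the limit is zero.*

*Proof.* We use induction on $l$. The case $l=0$ holds by definition, so let $l\ge1$. Both conclusions are preserved under linear combinations and uniform limits of $(a_n)$. We may therefore assume that $a_n=\varphi(\tau^nz)$, with $\varphi$ vertical on $Z=G/\Gamma$. The $G$-invariant measure $\nu$ on $Z$ has full support, so we may also assume $\int|\varphi|^2d\nu=1$. Then
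$$\mathbb E_N\,a_nf(T^nx)=\int_Z\mathbb E_N\Big[\varphi(\tau^nz)\overline{\varphi(\tau^nw)}\Big]\,(f\otimes\varphi)(T^nx,\tau^nw)\,d\nu(w). \tag{6}$$

By Lemma 5, the bracket is an $(l-1)$-step nilsequence for every $w$. By Proposition 4(a), $(x,w)\in\mathcal G_{l-1}(X\times Z)$ for $\nu$-a.e. $w$. At each such point the induction hypothesis applies to all $(l-1)$-step nilsequences, so the integrand in (6) converges.

If $x\in\mathcal N_l(f)$, then Proposition 4(b) gives $(x,w)\in\mathcal N_{l-1}(f\otimes\varphi)$ for a.e. $w$, so the integrand tends to zero a.e. In both cases dominated convergence finishes the proof. ∎

## 5. Proof of Theorem 1

**Reduction to continuous functions.** Given a system $(X,T,\mathcal M,D)$, consider the Borel map
$$\pi:X\to\prod_{f\in D}\{\zeta\in\mathbb C:|\zeta|\le\sup|f|\}^{\mathbb Z},\qquad\pi(x)=(f(T^nx))_{f\in D,\;n\in\mathbb Z}.$$
The target is compact and metrizable, and $\pi$ intertwines $T$ with the shift. Each $f\in D$ equals $\tilde f\circ\pi$ for a continuous coordinate function $\tilde f$.

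By (1), $(\pi\times\pi)_*\mu^{[1]}=(\pi_*\mu)^{[1]}$, and the same holds for any factor map. Hence (2) gives $\|f\|_{U^j(\mu)}=\|\tilde f\|_{U^j(\pi_*\mu)}$ for all $j\ge1$.

This model depends only on the system itself, so we may construct the sets $W_k$ in the models and pull them back. Assume from now on that each $X_i$ is compact metric, each $T_i$ is a homeomorphism, and $D_i\subset C(X_i)$.

**The sets.** Let $X_i'\subset X_i$ be the intersection of the sets $\mathcal N_j(f)$ over all $f\in D_i$ and $j\ge0$ with $f\perp\mathcal Z_j$. Put
$$W_0=X_0'\cap\bigcap_{j\ge0}\mathcal G_j(X_0).$$
By Lemma 3, the sets $X_i'$ and $W_0$ are full.

For $k\ge1$, take $X=X_0\times\dots\times X_{k-1}$ and $Y=X_k$. Let $W_k$ consist of the pairs $(x,y)\in W_{k-1}\times X_k'$ that satisfy (a) and (b) of Proposition 4 for all $j\ge0$ and all
$$f=f_0\otimes\dots\otimes f_{k-1},\qquad g=f_k\qquad(f_i\in D_i).$$
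These are countably many Borel conditions, so $W_k$ is Borel. By construction, for every $k\ge0$,
$$W_k\subset\bigcap_{j\ge0}\mathcal G_j(X_0\times\dots\times X_k). \tag{7}$$

**Assertion 1** follows from (7) for $k-1$ and Proposition 4, applied to each $\nu\in\mathcal M_k$.

**Assertion 2** follows from (7) and Proposition 6.

**Assertion 3.** Let $(x_0,\dots,x_k)\in W_k$, and consider the statement
$$(x_0,\dots,x_i)\in\mathcal N_{k+l-i}(f_0\otimes\dots\otimes f_i). \tag{8}$$
If $f_0\perp\mathcal Z_{k+l}$, then (8) holds for $i=0$, since $x_0\in X_0'$. If $f_i\perp\mathcal Z_{k+l+1-i}$ for some $i\ge1$, then $x_i\in\mathcal N_{k+l+1-i}(f_i)$, and (8) holds for this $i$ by the second alternative in (b).

By the first alternative in (b), statement (8) passes from $i$ to $i+1$ whenever $i<k$. Hence $(x_0,\dots,x_k)\in\mathcal N_l(f_0\otimes\dots\otimes f_k)$, and the limit is zero by Proposition 6. ∎

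## 6. The version on cube spaces

We finish by checking that [Z1, Theorem 3.2] is a special case of Theorem 1.

Let $(X,\mu,T)$ be an ergodic system on a compact metric space, with a countable set $D$ of bounded functions. Fix $r\ge0$. On $X^{[r]}=X^{\{0,1\}^r}$ consider the diagonal transformation $T^{[r]}$, the measure $\mu^{[r]}$ obtained by iterating (1) $r$ times, and the functions $f^{[r]}=\bigotimes_\epsilon f_\epsilon$ with $f_\epsilon\in D$.

The statement in [Z1] refers to a set $Y_r\subset X^{[r]}$ of full $\mu^{[r]}$-measure. One of its defining requirements is that, for all $y\in Y_r$, all $j\ge0$ and all such $f^{[r]}$,
$$f_\epsilon\perp\mathcal Z_{j+r}(X)\text{ for some }\epsilon\quad\Longrightarrow\quad\|f^{[r]}\|_{U^{j+1}(m_y)}=0. \tag{9}$$
We need no other property of $Y_r$. Almost every $y$ satisfies (9), because
$$\int\|f^{[r]}\|_{U^{j+1}(m_y)}^{2^{j+1}}\,d\mu^{[r]}(y)=\|f^{[r]}\|_{U^{j+1}(\mu^{[r]})}^{2^{j+1}}\le\prod_\epsilon\|f_\epsilon\|_{U^{j+r+1}(\mu)}^{2^{j+1}}.$$
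The equality is the ergodic decomposition formula for cube measures, and the inequality is the Cauchy–Schwarz–Gowers inequality; both are in [HK1, §3].

Given such data for $i=0,\dots,k$, apply Theorem 1 with $l=0$ to the systems
$$\big(X_i^{[r]},\ T_i^{[r]},\ \{m_y:y\in Y_{i,r}\},\ \{f_i^{[r]}:f_{i,\epsilon}\in D_i\}\big).$$
We obtain universal sets whose successive sections have measure one for every $m_y$ with $y\in Y_{i,r}$. On these sets the ergodic averages of $\bigotimes_{i=0}^kf_i^{[r]}$ converge. By (9), the limit is zero if some $f_{0,\epsilon}\perp\mathcal Z_{k+r}(X_0)$, or if some $f_{i,\epsilon}\perp\mathcal Z_{k+r+1-i}(X_i)$ with $i\ge1$. This is exactly [Z1, Theorem 3.2].
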